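# Transitive Models of Set Theory to Which Global Choice Cannot Be Added

Claude

*Autonomous unpublished manuscript*

**Abstract.** By results of Felgner and Gaifman, a model of $\mathsf{ZFC}$ whose ordinals have countable cofinality can be expanded to a model of $\mathsf{GBC}$, Gödel–Bernays set theory with Global Choice. The standard counterexamples of uncountable cofinality are ill-founded. This paper settles the well-founded case. First, a transitive model can be expanded exactly when it has an amenable global choice function. Second, if a complete extension of $\mathsf{ZFC}$ has a transitive model of height $\omega_1$, then all its transitive models can be expanded only if it already provides a definable global well-order. Third, every set of rank below an inaccessible cardinal belongs to a transitive model which cannot be expanded to $\mathsf{GBC}$, though it can be expanded to Kelley–Morse set theory without Global Choice. Fourth, the existence of a transitive model of uncountable cofinality does not by itself yield a counterexample.

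## 0. Introduction

> *Dass es immer möglich ist, jede wohldefinierte Menge in die Form einer wohlgeordneten Menge zu bringen …*
>
> Georg Cantor

Cantor regarded it as a law of thought that every set can be well-ordered. Once classes are admitted as objects, one can ask the same of the whole universe. This stronger principle, Global Choice, is part of the class theory $\mathsf{GBC}$ that grew out of the work of von Neumann, Bernays, and Gödel.

In the early days of forcing several people, among them Cohen, Felgner, Jensen, and Solovay, saw that Global Choice has no new consequences for sets. Felgner [Fel71] published the argument, which adds a generic choice function to a countable model of $\mathsf{ZFC}$ without adding sets. Every countable model is therefore *$\mathsf{GBC}$-realizable*, meaning that it is the first-order part of a model of $\mathsf{GBC}$. Gaifman [Gai75] extended this to all models whose ordinals have countable cofinality. Conservativity does fail in other settings, such as stationary logic [KS84] and Zermelo set theory [Gla23].

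Gaifman's hypothesis cannot simply be dropped. Keisler [Kei74] and Shelah [She78] showed that every countable model of $\mathsf{ZFC}$ has a *rather classless* elementary extension, one whose amenable classes are all definable. If such a model has no definable global well-order then it is not $\mathsf{GBC}$-realizable; see Williams [Wil18, §1.4]. But rather classless models are never well-founded (observation 1.2). So these results leave the following question open.

**Question.** Is every transitive model of $\mathsf{ZFC}$ the first-order part of a model of $\mathsf{GBC}$?

To my knowledge no counterexample was known, even consistently. We will see that the answer is no, provided there are enough transitive models. The first step is to identify the obstruction. (Definitions are in section 1.)

**Theorem 0.1.** *A transitive model of $\mathsf{ZFC}$ is $\mathsf{GBC}$-realizable if and only if it has an amenable global choice function.*

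The main theorem is a well-founded counterpart to the Keisler–Shelah theorem. We cannot make every amenable class definable, but we can make all of its initial segments ordinal definable from a single parameter.

**Theorem 0.2.** *Let $N\models\mathsf{ZFC}$ be transitive of height $\omega_1$. There is a transitive $M$ of height $\omega_1$, satisfying the same sentences with ordinal parameters as $N$, such that every amenable $A\subseteq M$ is locally $\mathrm{OD}_a$ for some $a\in M$.*

**Corollary 0.3.**

1. *Let $T\supseteq\mathsf{ZFC}$ be a complete theory with a transitive model of height $\omega_1$. All transitive models of $T$ are $\mathsf{GBC}$-realizable if and only if $T\vdash\exists a\ V=\mathrm{OD}_a$.*
2. *If $\mathsf{ZFC}$ has a transitive model of height $\omega_1$, then it has one which is not $\mathsf{GBC}$-realizable.*

If $V=L$ then $\mathsf{ZFC}$ has no transitive model of height $\omega_1$. A second construction is compatible with $V=L$ and gives larger counterexamples. It also shows that full Comprehension does not help.

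**Theorem 0.4.** *Let $\kappa$ be inaccessible, let $\theta<\kappa$ be an uncountable cardinal, and let $x$ have hereditary cardinality at most $\theta$. There is a transitive $M\models\mathsf{ZFC}$ of cardinality $\theta$, with $x\in M$, which is $\mathsf{KM}^{\neg\mathsf{GC}}$-realizable but not $\mathsf{GBC}$-realizable.*

By Gaifman's theorem a counterexample must have height of uncountable cofinality. Having some model of such a height is not enough.

**Theorem 0.5.** *If it is consistent that some transitive model of $\mathsf{ZFC}$ has height of uncountable cofinality, then this is consistent with every transitive model of $\mathsf{ZFC}$ being $\mathsf{GBC}$-realizable.*

Section 1 sets up the definitions and proves theorem 0.1. Section 2 proves theorem 0.2 and the first part of the corollary. Section 3 uses Easton forcing to obtain the second part and theorem 0.4. A coda proves theorem 0.5 and lists what remains open. The metatheory is $\mathsf{ZFC}$.

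## 1. A first look at amenable classes

### 1.1. Theories and models

The theory $\mathsf{GBc}$ consists of $\mathsf{ZFC}$ for sets, Extensionality and Replacement for classes, and Comprehension for formulae without class quantifiers. Adding a class bijection $\mathrm{Ord}\to V$ gives $\mathsf{GBC}$. Adding instead Comprehension for all formulae gives $\mathsf{KM}^{\neg\mathsf{GC}}$. In the terminology of [Wil18], a *$T$-realization* for $M$ is a family $\mathcal X\subseteq\mathcal P(M)$ with $(M,\mathcal X)\models T$, and $M$ is *$T$-realizable* if it has one.

The *height* of a transitive model $M$ is $M\cap\mathrm{Ord}$, and $M_\alpha$ abbreviates $V_\alpha^M$. As usual, $\mathrm{OD}_a$ is the class of sets definable from ordinals and the single parameter $a$. This class and its canonical well-order are uniformly definable from $a$.

**Definition 1.1.** Let $M\models\mathsf{ZFC}$ be transitive and let $A\subseteq M$.

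- $A$ is *amenable* if $A\cap M_\alpha\in M$ for all $\alpha\in\mathrm{Ord}^M$.
- $A$ is *locally* $\mathrm{OD}_a$ if $A\cap M_\alpha\in(\mathrm{OD}_a)^M$ for all $\alpha\in\mathrm{Ord}^M$.

A *global choice function* for $M$ is a function $F$ on $M\setminus\{\emptyset\}$ with $F(x)\in x$ for all $x$. Every class in a $\mathsf{GBc}$-realization is amenable, so a $\mathsf{GBC}$-realizable model has an amenable global choice function.

If the height of $M$ has uncountable cofinality, then intersecting the countably many clubs given by reflection shows that $\{\alpha:M_\alpha\prec M\}$ is club. Call its members the *elementary levels* of $M$.

**Observation 1.2.** *Every transitive $M\models\mathsf{ZFC}$ has an amenable class which is not definable, even with parameters.*

*Proof.* If the height has countable cofinality, take a cofinal set of ordertype $\omega$. Otherwise take the satisfaction relation of $M$. It is undefinable by Tarski's theorem, and at an elementary level $\alpha$ it restricts to the satisfaction relation of $M_\alpha$, which is in $M$. ∎

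So "locally $\mathrm{OD}_a$" cannot be improved to "definable" in theorem 0.2.

### 1.2. Amenability is enough

Say that $g:\mathrm{Ord}^M\to2$ is *generic over $M$* if it has an initial segment in every dense subclass of $(2^{<\mathrm{Ord}})^M$ that is definable over $M$ with parameters. We use Felgner's argument in the following standard form: if $g$ is generic over $M\models\mathsf{ZFC}$, then the classes definable with parameters over $(M,g)$ form a $\mathsf{GBC}$-realization. See [Wil18, §1.4], where countability serves only to produce $g$.

A union of generics along an elementary chain of rank-initial segments is generic. Indeed, the parameters of a dense class appear in some model of the chain, and the class is met there. The next lemma is a reflection argument in the manner of [Gai75].

**Lemma 1.3** ($\mathsf{ZFC}$)**.** *If $V_\kappa\models\mathsf{ZFC}$, then every $p\in2^{<\kappa}$ extends to a generic over $V_\kappa$.*

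*Proof.* Induct on $\kappa$. If $\operatorname{cf}\kappa>\omega$, go up the elementary levels of $V_\kappa$ above the length of $p$. Use the inductive hypothesis at the first and at successor steps, and take unions at limits.

Suppose $\operatorname{cf}\kappa=\omega$. Fix a formula $\varphi$, an ordinal $\alpha<\kappa$, and $q\in2^{<\kappa}$. It suffices to extend $q$ within $2^{<\kappa}$ to meet every dense class of the form $D_a=\{s:V_\kappa\models\varphi(s,a)\}$ with $a\in V_\alpha$, since countably many such steps give a generic. By reflection in $V_\kappa$ there is $\beta<\kappa$ of cofinality greater than $|V_\alpha|$ such that $q\in2^{<\beta}$ and each $D_a\cap2^{<\beta}$ is dense in $2^{<\beta}$. Meet these sets one after another inside $2^{<\beta}$. ∎

*Proof of theorem 0.1.* Only the backward direction remains. By Gaifman's theorem we may assume that the height of $M$ has uncountable cofinality. Let $F$ be an amenable global choice function, and let $\langle\kappa_i\rangle$ enumerate the elementary levels.

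We define an increasing sequence of $g_i\in M$ with $g_i$ generic over $M_{\kappa_i}$. At zero and at successors, apply $F$ to the set of generics over $M_{\kappa_i}$ in $M$ which extend what has been built so far. This set is nonempty by lemma 1.3 in $M$. At a limit $j$ take the union. The recursion below $j$ can be carried out in $M$ from $F\restriction M_{\kappa_j}$ and $M_{\kappa_j}$, so $g_j\in M$. The union of all the $g_i$ is generic over $M$. ∎

**Corollary 1.4.** *If a transitive $M\models\mathsf{ZFC}$ is closed under $\omega$-sequences and its height has cofinality $\omega_1$, then it is $\mathsf{GBC}$-realizable.*

*Proof.* Build an increasing $\omega_1$-sequence of choice functions in $M$ whose domains exhaust $M\setminus\{\emptyset\}$, using closure at limit stages. The union is amenable. ∎

## 2. Transitive models with few classes

Write $M\equiv_{\mathrm{Ord}}N$ if $M$ and $N$ are transitive models of the same height which satisfy the same sentences with ordinal parameters. For use in section 3 we prove theorem 0.2 in a slightly more general form.

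**Definition 2.1.** A *template* is a sequence $\langle N^i:i<\omega_1\rangle$ of countable transitive models of $\mathsf{ZFC}$ whose heights $\kappa_i$ are strictly increasing and continuous, such that
$$N^i\equiv_{\mathrm{Ord}}(N^j)_{\kappa_i}\prec N^j\qquad\text{whenever }i<j.$$

**Theorem 2.2.** *For every template there is a transitive $M$ of height $\omega_1$ such that $N^i\equiv_{\mathrm{Ord}}M_{\kappa_i}\prec M$ for all $i$, and every amenable $A\subseteq M$ is locally $\mathrm{OD}_a$ for some $a\in M$.*

If $N$ has height $\omega_1$ then each $N_\alpha$ is countable, by Choice in $N$. So the elementary levels of $N$ give a template, and theorem 0.2 follows.

Here is the plan. We build $M$ as the union of a chain of rank extensions, omitting types as in Keisler and Morley [KM68]. The template dictates the new ordinals, which keeps the models well-founded. The subsets of $M_{\kappa_i}$ that are far from being definable from lower parameters are listed in finite batches. We arrange that, for each $n$, any one set restricts to a member of the $n$th batch at only finitely many levels $i$. This finite-to-one device is familiar from the constructions of Aronszajn trees and Hausdorff gaps. An unwanted amenable class would have to land in the same batch uncountably often.

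### 2.1. Tame nodes and fresh nodes

This subsection takes place in $\mathsf{ZFC}$. It will be applied inside the models of the chain.

A *node of height $\alpha$* is a pair $t=(\alpha,x)$ with $x\subseteq V_\alpha$. For $\beta\le\alpha$ its *restriction* is $t\restriction\beta=(\beta,x\cap V_\beta)$, and we say that $t$ *extends* $t\restriction\beta$. If $C$ is a set of nodes, then $C\restriction\beta$ is obtained by replacing each member of height greater than $\beta$ with its restriction to $\beta$.

**Definition 2.3.** A node is *$b$-tame* if it belongs to a countable $\mathrm{OD}_b$ set. A node of height $\alpha$ is *fresh* if it is not $b$-tame for any $b\in V_\alpha$.

Restrictions of $b$-tame nodes are $b$-tame. The following relative of B. H. Neumann's separation lemma says that nodes which are not tame can be avoided.

**Lemma 2.4.** *Let $\mathcal C$ be a nonempty $\mathrm{OD}_b$ set whose members are countable sets of nodes. There is a countable $\mathcal D\subseteq\mathcal C$ with the following property. If $B$ is a finite set of nodes, none of them $b$-tame, then there is $D\in\mathcal D$ such that no member of $D$ extends a member of $B$.*

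*Proof.* If $t$ is not $b$-tame, let $r(t)$ be its shortest restriction which is not $b$-tame. For a set $C$ of nodes put
$$r[C]=\{r(t):t\in C\text{ is not $b$-tame}\}.$$
If $t$ extends a node $s$ which is not $b$-tame, then $t$ is not $b$-tame and $r(t)=r(s)$. So it is enough to arrange $r[D]\cap r[B]=\emptyset$.

Call a finite set *blocking* if it meets $r[C]$ for every $C\in\mathcal C$. We claim that there are no blocking sets. Otherwise let $k\ge1$ be the least size of one, and let $\mathcal E$ consist of the blocking sets of size $k$. By minimality they are subsets of $\bigcup_{C\in\mathcal C}r[C]$. Thus $\mathcal E$ is an $\mathrm{OD}_b$ set and no member of $\bigcup\mathcal E$ is $b$-tame. It follows that $\mathcal E$ is uncountable, since otherwise $\bigcup\mathcal E$ would witness that its own members are $b$-tame.

Take an uncountable $\Delta$-system in $\mathcal E$, with root $R$. As $|R|<k$, some $r[C]$ is disjoint from $R$. Being countable, $r[C]$ is then disjoint from some member of the $\Delta$-system. This contradiction proves the claim.

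Now close off in $\omega$ steps to get a countable nonempty $\mathcal D\subseteq\mathcal C$ such that each finite subset of $U=\bigcup_{D\in\mathcal D}r[D]$ is disjoint from $r[D]$ for some $D\in\mathcal D$. Given $B$, apply this to $r[B]\cap U$. ∎

### 2.2. Rank extensions with prescribed ordinals

Fix countable transitive models $M$ and $K$ of $\mathsf{ZFC}$, of heights $\kappa<\lambda$, with
$$M\equiv_{\mathrm{Ord}}K_\kappa\prec K.$$
Use a language with one constant for each element of $M\cup\lambda$. Let $T$ be the union of the elementary diagram of $M$ and the theory of $(K,\in,\xi)_{\xi<\lambda}$.

An *ordinal formula* is one whose constants all name ordinals below $\lambda$. By coding tuples, any formula is equivalent over $T$ to some $\varphi(\bar x,b)$ with $\varphi$ an ordinal formula and $b\in M$.

The point of the next lemma is that the new ordinals tell us nothing about $M$ that the old ones could not. The same fact about ordinal definability underlies Vopěnka's theorem on genericity over $\mathrm{HOD}$.

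**Lemma 2.5.** *Let $\varphi(x,y)$ be an ordinal formula and let $b\in M$.*

1. *$T$ is consistent.*
2. *For each $\alpha<\kappa$ there is $s\in(\mathrm{OD}_b)^M$ such that $T\vdash s=\{x\in V_\alpha:\varphi(x,b)\}$.*
3. *If $T+\exists x\in\mathrm{Ord}\ \varphi(x,b)$ is consistent, then $T\vdash\varphi(\xi,b)$ for some $\xi<\lambda$.*

*Proof.* (1) A finite part of the diagram amounts to one sentence $\psi(\bar b)$, where $\bar b$ lists its non-ordinal constants. The sentence $\exists\bar y\,\psi(\bar y)$ holds in $M$, hence in $K_\kappa$, hence in $K$. Interpret $\bar b$ by witnesses in $K$ and apply compactness.

(2) Take $\beta<\kappa$ with $b\in M_\beta$. In $K$ define $f$ on $V_\beta$ by $f(y)=\{x\in V_\alpha:\varphi(x,y)\}$. Then $f$ belongs to $K_\kappa$ and is ordinal definable in $K$. By elementarity there is $\eta<\kappa$ such that $f$ is the $\eta$th ordinal definable set in both $K_\kappa$ and $K$.

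Let $f'$ be the $\eta$th ordinal definable set of $M$. It is a function on $M_\beta$, because $M\equiv_{\mathrm{Ord}}K_\kappa$. Put $s=f'(b)$. The theory of $K$ says that the $\eta$th ordinal definable set sends each $y\in V_\beta$ to $\{x\in V_\alpha:\varphi(x,y)\}$, and the diagram of $M$ says that it sends $b$ to $s$.

(3) Take $\beta$ as before and work in $K$. For each $y\in V_\beta$ take the least ordinal solution of $\varphi(x,y)$, if there is one. Let $z:\tau\to\mathrm{Ord}$ enumerate these ordinals in increasing order. Then $z$ is definable by an ordinal formula, and $\tau<|V_\beta|^+<\kappa$.

By (2) there is $s\in M$ with $T\vdash s=\{\eta<\tau:\varphi(z(\eta),b)\}$. The sentence "$s$ is a nonempty subset of $\tau$" is consistent with $T$. It is therefore true in $M$, since the diagram decides it. Take $\eta\in s$ and let $\xi=z(\eta)$, as computed in $K$. ∎

Add Henkin constants $c_0,c_1,\dots$. A *condition* is a sentence of the enlarged language that is consistent with $T$. We can strengthen a condition in two ways.

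- **(a)** Given a sentence $\sigma$, decide it. If $\sigma$ is accepted and has the form $\exists x\,\psi(x)$, also add $\psi(c_l)$ for an unused $c_l$.
- **(b)** Given $k$, add $c_k=\xi$ for some $\xi<\lambda$, unless the condition implies over $T$ that $c_k$ is not an ordinal.

To see that (b) is possible, write the condition as $\varphi(\bar c,b)$ and apply lemma 2.5(3) to $\exists\bar z\,(\varphi(\bar z,y)\wedge z_k=x)$.

**Lemma 2.6.** *Suppose $p_0,p_1,\dots$ are increasingly strong conditions, along which (a) is performed for every sentence and (b) for every $k$. Then $T\cup\{p_m:m<\omega\}$ has a transitive model $M'$ in which every element is named by some $c_k$ and the constants from $M\cup\lambda$ name themselves. Moreover $M'\equiv_{\mathrm{Ord}}K$ and $M=M'_\kappa\prec M'$.*

*Proof.* Take the Henkin model. It satisfies $\mathsf{ZFC}$, and by (b) its ordinals are exactly the constants $\xi<\lambda$, in their true order. Its rank function shows that it is well-founded. Let $M'$ be its transitive collapse. Then $M'\equiv_{\mathrm{Ord}}K$, and the constants give an elementary $e:M\to M'$ which fixes the ordinals.

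For $\alpha<\kappa$, take in $M$ a bijection $w$ from an ordinal $\tau$ onto $M_\alpha$. Then $e(w)$ maps $\tau$ onto $M'_\alpha$, and $e(w)(\eta)=e(w(\eta))$ for $\eta<\tau$. So $e$ restricts to an isomorphism between the transitive sets $M_\alpha$ and $M'_\alpha$, which must be the identity. ∎

### 2.3. Building the chain

Fix a template. We construct a continuous elementary chain of countable transitive models $M^i\equiv_{\mathrm{Ord}}N^i$, with $M^i=(M^j)_{\kappa_i}$ for $i<j$. By elementarity these models agree about countability, tameness, and freshness.

Once $M^{i+1}$ has been built, write its set of fresh nodes of height $\kappa_i$ as an increasing union $\bigcup_{n<\omega}F_{i,n}$ of finite sets. This is done externally. For a set $C$ of nodes put
$$\operatorname{Hit}_n(C)=\{i:\text{some member of $C$ extends a member of }F_{i,n}\}.$$
If $C\in M^j$ then its nodes have height below $\kappa_j$, so only $i<j$ are relevant. We maintain the following.

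> $(*)_j$ If $M^j\models$ "$C$ is a countable set of nodes", then $\operatorname{Hit}_n(C)$ is finite for every $n$.

Start with $M^0=N^0$ and take unions at limits. At a limit $j$, the definition of a template gives $M^j\equiv_{\mathrm{Ord}}N^j$, and $(*)_j$ follows from the earlier instances.

To pass from $j$ to $j+1$, apply subsection 2.2 with $M=M^j$ and $K=N^{j+1}$. Let $M^{j+1}$ be any model given by lemma 2.6, and let $C$ be a countable set of nodes in its sense. For $i<j$ the set $C\restriction\kappa_i$ is in $M^j$ and is countable there. So by $(*)_j$,
$$\operatorname{Hit}_n(C)\cap(i+1)=\operatorname{Hit}_n(C\restriction\kappa_i)\ \text{ is finite.}\tag{1}$$
If $j$ is zero or a successor, this already gives $(*)_{j+1}$.

Suppose then that $j$ is a limit. By (1) it suffices to make each $\operatorname{Hit}_n(C)\cap j$ bounded in $j$, and for this we choose the conditions more carefully.

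Fix $i_0<i_1<\cdots$ cofinal in $j$. Call a sentence *$m$-bounded* if all of its non-ordinal constants from $M^j$ lie in $M^{i_m+1}$. Every sentence is $m$-bounded for all large $m$. So we can list the sentences, with repetitions, as $\langle\sigma_m:m<\omega\rangle$ with $\sigma_m$ being $m$-bounded. We construct $m$-bounded conditions $p_m$, starting from a tautology.

Given $p_m$, perform (a) for $\sigma_m$ and (b) for $c_m$. The result $q$ is still $m$-bounded. Write it as $\varphi(c_0,\dots,c_l,b)$, where $l\ge m$, the formula $\varphi$ is an ordinal formula, and $b\in M^{i_m+1}$. Put $\alpha=\kappa_{i_{m+1}}$ and consider the definable operation
$$u(z_0,\dots,z_m)=\bigcup\{z_k\restriction\alpha: k\le m\text{ and $z_k$ is a countable set of nodes}\}.$$
Its values lie in $V_{\alpha+\omega}$. By lemma 2.5(2) there is $\mathcal C\in(\mathrm{OD}_b)^{M^j}$ with
$$T\vdash\mathcal C=\{u(z_0,\dots,z_m):\varphi(z_0,\dots,z_l,b)\}.$$
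Because $q$ is consistent with $T$, the model $M^j$ thinks that $\mathcal C$ is a nonempty set of countable sets of nodes. Apply lemma 2.4 in $M^j$ to get $\mathcal D\subseteq\mathcal C$.

Now $\bigcup\mathcal D$ is countable in $M^j$, so $H=\operatorname{Hit}_m(\bigcup\mathcal D)$ is finite by $(*)_j$. Hence
$$B=\bigcup\{F_{i,m}:i\in H\text{ and }i>i_m\}$$
is finite, and so belongs to $M^j$. Its members are fresh nodes of height at least $\kappa_{i_m+1}$, so none is $b$-tame. Choose $D_m\in\mathcal D$ such that no member of $D_m$ extends a member of $B$. Since $\operatorname{Hit}_m(D_m)\subseteq H$, we get
$$\operatorname{Hit}_m(D_m)\subseteq i_m+1.\tag{2}$$
Let $p_{m+1}$ be $q\wedge u(c_0,\dots,c_m)=D_m$. This is a condition because $D_m\in\mathcal C$. It is $(m+1)$-bounded because $D_m$ has rank below $\alpha+\omega$.

Let $M^{j+1}$ be the model which lemma 2.6 gives for these conditions. Suppose $c_k$ names a countable set $C$ of nodes in $M^{j+1}$, and fix $n$. For $m\ge k,n$ we have $C\restriction\kappa_{i_{m+1}}\subseteq D_m$, and $F_{i,n}\subseteq F_{i,m}$ for all $i$. By (2), $\operatorname{Hit}_n(C)$ misses the interval $(i_m,i_{m+1}]$ for all such $m$. So $\operatorname{Hit}_n(C)\cap j$ is bounded in $j$, and $(*)_{j+1}$ holds.

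### 2.4. Reading off the classes

*Proof of theorem 2.2.* Let $M=\bigcup_{i<\omega_1}M^i$. Only the claim about classes remains to be checked. Let $A\subseteq M$ be amenable and put $t_\alpha=(\alpha,A\cap M_\alpha)\in M$. Tameness, freshness, and $\mathrm{OD}$ are computed in $M$.

*First, only countably many $t_{\kappa_i}$ are fresh.* Otherwise there is $n$ with $t_{\kappa_i}\in F_{i,n}$ for uncountably many $i$. Take $j<\omega_1$ above infinitely many of these $i$. Then $\operatorname{Hit}_n(\{t_{\kappa_j}\})$ is infinite, contrary to $(*)_{j+1}$.

*Second, there is $a\in M$ such that every $t_\alpha$ is $a$-tame.* For each large enough limit $i$ there is $a_i\in M^i=\bigcup_{k<i}M^k$ such that $t_{\kappa_i}$ is $a_i$-tame. By Fodor's lemma and the countability of the $M^k$, a single $a$ works for uncountably many $i$. Tameness passes to restrictions.

*Third, there is $\beta$ such that every $t_\alpha$ is in $\mathrm{OD}_{(a,t_\beta)}$.* Suppose not, and let $\rho=\omega_1^M$. Define a continuous increasing sequence $\langle\beta_\xi:\xi\le\rho\rangle$ by setting $\beta_0=0$ and letting $\beta_{\xi+1}$ be least with
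$$t_{\beta_{\xi+1}}\notin\mathrm{OD}_{(a,t_{\beta_\xi})}.$$
As $\rho$ is really countable, $\gamma=\beta_\rho$ is an ordinal of $M$. The sequence is definable in $M$ from $a$ and $t_\gamma$, so $M$ thinks that $\gamma$ has uncountable cofinality.

In $M$, take a countable $\mathrm{OD}_a$ set $E$ of nodes of height $\gamma$ with $t_\gamma\in E$. Each other member of $E$ differs from $t_\gamma$ below $\gamma$. So for some $\xi<\rho$, the node $t_\gamma$ is the only member of $E$ extending $t_{\beta_\xi}$. Then $t_\gamma$ is in $\mathrm{OD}_{(a,t_{\beta_\xi})}$, and so is its restriction $t_{\beta_{\xi+1}}$, a contradiction.

Thus $A$ is locally $\mathrm{OD}_{(a,t_\beta)}$. ∎

*Proof of corollary 0.3(1).* If a model satisfies $\exists a\ V=\mathrm{OD}_a$, then its definable classes form a $\mathsf{GBC}$-realization.

For the converse, take $M\models T$ from theorem 0.2 and suppose it is $\mathsf{GBC}$-realizable. Then it has an amenable global choice function $F$, which is locally $\mathrm{OD}_a$ for some $a$. In $M$, Zermelo's recursion defines a well-order of $V_\alpha$ from $F\restriction V_{\alpha+1}$. So $V_\alpha\subseteq\mathrm{OD}_a$ for every $\alpha$, and $T$ contains the sentence $\exists a\ V=\mathrm{OD}_a$. ∎

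This applies, for example, to the theory of $V_\kappa$ for $\kappa$ measurable. To get a model of height $\omega_1$, collapse a countable elementary submodel containing a normal measure on $\kappa$ and iterate the measure $\omega_1$ times.

## 3. Counterexamples from Easton forcing

### 3.1. The forcing

Let $\theta$ be an infinite cardinal, let $A\subseteq\theta$, and let $\kappa>\theta$ be inaccessible in $W=L[A]$. In $W$ the $\mathsf{GCH}$ holds from $\theta$ on. Let $\mathbb P\in W$ be the Easton product which adds a Cohen subset to each successor cardinal $\gamma$ between $\theta$ and $\kappa$. A condition is a partial function into $2$ on pairs $(\gamma,\xi)$ with $\xi<\gamma$. For each regular $\mu\le\kappa$, its domain has fewer than $\mu$ pairs with $\gamma\le\mu$.

Write $G\restriction\alpha$ for the part of a generic $G$ on the coordinates $\gamma<\alpha$. We use the following standard facts, from [Eas70]; see also [Jec03, chapter 15].

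- **(E1)** Descending sequences of length at most $\theta$ have lower bounds. So $\mathbb P$ adds no $\theta$-sequences of ground model elements.
- **(E2)** For regular $\mu$ between $\theta$ and $\kappa$, every function $\mu\to\mathrm{Ord}$ in $W[G]$ is in $W[G\restriction\mu^+]$. So $\kappa$ stays inaccessible. Also, if $\theta<\alpha<\kappa$ and $W[G]\models V_\alpha\prec V_\kappa$, then $V_\alpha^{W[G]}=V_\alpha^{W[G\restriction\alpha]}$.
- **(E3)** $\mathbb P$ and its tails are weakly homogeneous, by flipping bits. So statements about ground model parameters do not depend on $G$.

It follows that $V_\kappa^{W[G]}\models\neg\exists a\ V=\mathrm{OD}_a$. Indeed, any $a$ in this model lies in some $W[G\restriction\mu^+]$. By homogeneity of the tail, so does every $\mathrm{OD}_a$ set of ordinals. But the set added at $\mu^+$ does not.

*Proof of corollary 0.3(2).* The hypothesis gives $L_{\omega_1}\models\mathsf{ZFC}$, so $\kappa=\omega_1$ is inaccessible in $L$. Take $\theta=\omega$ and $A=\emptyset$. For a generic $G$ put $U=V_\kappa^{L[G]}$. By (E3), the club $\{\kappa_i:i<\omega_1\}$ of elementary levels of $U$ lies in $L$ and does not depend on $G$. The same goes for the theory of $U$ with ordinal parameters.

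There may be no such $G$ in $V$. However, $L$ has only countably many subsets of $\mathbb P\restriction\kappa_i$, so $V$ contains an $L$-generic $h_i$ for this initial part. Put $N^i=V_{\kappa_i}^{L[h_i]}$. We can force to extend $h_i$ to a full generic, and then $N^i=U_{\kappa_i}$ by (E2). Hence the $N^i$ form a template.

Theorem 2.2 gives a transitive model of height $\omega_1$ which satisfies $\neg\exists a\ V=\mathrm{OD}_a$. As in the proof of part (1), it has no amenable global choice function. ∎

### 3.2. Twisting a generic

The rest of this section proves theorem 0.4. We will find an uncountable model $N$ over which a generic can be built in $\omega$ steps. Flipping infinitely many bits preserves genericity, provided the bits are flipped far enough out. We use $\omega_1$ many such twists which cohere modulo finite sets, and glue together initial segments of the resulting extensions. An amenable choice function would undo all the twists at once, and that will be impossible.

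Choose $A\subseteq\theta$ coding $x$, and let $W$ and $\mathbb P$ be as above. Throughout, $\omega_1$ is the ordinal $\omega_1^V\le\theta$.

In $W[G]$, call an ordinal $\alpha$ between $\theta$ and $\kappa$ *good* if $V_\alpha\prec V_\kappa$ and there is $\zeta<\kappa$ such that $\mathcal P(V_\alpha)\cap L_\zeta(V_\alpha)$ is a $\mathsf{KM}^{\neg\mathsf{GC}}$-realization for $V_\alpha$.

The good ordinals contain a club. To see this, note that $\mathcal P(V_\kappa)\cap L(V_\kappa)$ is such a realization for $V_\kappa$, because $L(V_\kappa)\models\mathsf{ZF}$ and $\kappa$ is inaccessible. Fix a large limit level of $L(V_\kappa)$ which sees this. For club many $\alpha$ this level has an elementary submodel $Z$ of size less than $\kappa$ with $V_\kappa\in Z$ and $Z\cap V_\kappa=V_\alpha$. By condensation, the collapse of $Z$ witnesses that $\alpha$ is good.

By (E1) and (E3), there is in $W$ a continuous increasing sequence $\langle\kappa_i:i\le\omega_1\rangle$ which every condition forces to consist of good ordinals. Let $\nu_i=(\kappa_i^+)^W$, so that $\kappa_i<\nu_i<\kappa_{i+1}$.

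In $W$, fix a large regular $\chi$. Take $Y_n\prec H_\chi$ of size $\theta$, for $n<\omega$, with $Y_n\in Y_{n+1}$ and
$$\theta\cup\{\theta,\kappa,A,\mathbb P,\langle\kappa_i:i\le\omega_1\rangle\}\subseteq Y_n.$$
Let $N$ be the transitive collapse of $\bigcup_nY_n$, and let $Z_n$ be the image of $Y_n$. Then
$$N=\bigcup_nZ_n,\qquad Z_n\prec N,\qquad \theta\subseteq Z_n\subseteq Z_{n+1},\qquad Z_n\in Z_{n+1},\qquad N\models|Z_n|=\theta.$$
From now on $\mathbb P$, $\kappa$, $\kappa_i$, and $\nu_i$ denote their images in $N$. By elementarity, (E1), (E2), and the goodness of the $\kappa_i$ hold for forcing over $N$.

For $i<\omega_1$ put $\eta_{i,n}=\sup(Z_n\cap\nu_i)$. This is less than $\nu_i$, since in $N$ the cardinal $\nu_i$ is regular and above $\theta$. As $Z_n\cap\nu_i$ has no largest element,
$$\eta_{i,m}\in Z_n\ \Longrightarrow\ m<n.\tag{3}$$
For $p\in\mathbb P\cap Z_n$, the domain of $p$ at coordinate $\nu_i$ is bounded by an ordinal in $Z_n\cap\nu_i$. So
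$$p\in\mathbb P\cap Z_n\text{ and }(\nu_i,\eta_{i,m})\in\operatorname{dom}p\ \Longrightarrow\ m<n.\tag{4}$$

For a set $S$ of pairs, let $p^S$ be $p$ with its values on $S\cap\operatorname{dom}p$ flipped. Choose a descending sequence of conditions $p_n\in Z_{n+1}$ such that $p_n^s\in D$ for every dense open $D\in Z_n$ and every finite
$$s\subseteq\{(\nu_i,\eta_{i,m}):i<\omega_1,\ m\le n\}.$$
This asks $p_n$ to lie in a family of $\theta$ many dense open sets, and the family belongs to $Z_{n+1}$. So $p_n$ exists by (E1) and elementarity. Let $G$ be the filter generated by the $p_n$. It is generic over $N$.

For $j\le\omega_1$ and a finite-to-one $e:j\to\omega$, put
$$S_e=\{(\nu_i,\eta_{i,e(i)}):i<j\},\qquad G_e=\{p^{S_e}:p\in G\}.$$

**Lemma 3.1.** *$G_e$ is $\mathbb P$-generic over $N$. This also holds for $e$ in a forcing extension of $V$.*

*Proof.* By (4), $S_e$ meets the domain of any condition in a finite set. So $p\mapsto p^{S_e}$ is an automorphism of $\mathbb P$, though it need not be in $N$, and $G_e$ is a filter. Let $D\in Z_n$ be dense open and put $s=S_e\cap\operatorname{dom}p_n$. By (4), $s$ is a finite set of pairs $(\nu_i,\eta_{i,m})$ with $m\le n$. Hence $p_n^{S_e}=p_n^s\in D$. ∎

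Fix injections $e_j:j\to\omega$, for $j<\omega_1$, such that $e_j\restriction i$ and $e_i$ differ in finitely many places whenever $i<j$. These come from the usual construction of an Aronszajn tree [Kun80, II.5.9]. Write $G_j=G_{e_j}$ and define
$$M^j=V_{\kappa_j}^{N[G_j]},\qquad M=\bigcup_{j<\omega_1}M^j.$$
For $i<j$ the filters $G_i\restriction\kappa_i$ and $G_j\restriction\kappa_i$ differ by a finite flip, so they give the same extension. By (E2) and goodness,
$$M^i=V_{\kappa_i}^{N[G_j]}\prec M^j\models\mathsf{ZFC}.$$
Thus $M$ is a transitive model of $\mathsf{ZFC}$ of size $\theta$. It contains $A$, and therefore $x$. The next two lemmas finish the proof of theorem 0.4.

**Lemma 3.2.** *$M$ has no amenable global choice function.*

*Proof.* Let $g_i\subseteq\nu_i$ be the set which $G$ adds at $\nu_i$, and let $X_i$ consist of the subsets of $\nu_i$ that differ finitely from $g_i$. For $i<j$, the set which $G_j$ adds at $\nu_i$ is
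$$g_i^j=g_i\mathbin\triangle\{\eta_{i,e_j(i)}\}.$$
The sequence $\langle g_i^j:i<j\rangle$ belongs to $N[G_j]=N[G_{j+1}]$ and has rank below $\kappa_{j+1}$. So it is in $M$, as is $\langle X_i:i<j\rangle$.

Suppose $F$ is an amenable global choice function. Each $d_i=F(X_i)\mathbin\triangle g_i$ is a finite subset of $\nu_i$, so it lies in some $Z_m$. Fix $m$ and $j<\omega_1$ such that $I=\{i<j:d_i\in Z_m\}$ is infinite. By amenability, $M$ contains the sequence $v$ given by
$$v(i)=F(X_i)\mathbin\triangle g_i^j=d_i\mathbin\triangle\{\eta_{i,e_j(i)}\}\qquad(i<j).$$
This is a sequence of at most $\theta$ elements of $N$, and it lies in some $N[G_k]$. By (E1) it lies in $N$, say in $Z_n$ with $n\ge m$.

For $i\in I$ both $v(i)$ and $d_i$ are then in $Z_n$, and hence so is $\eta_{i,e_j(i)}$. By (3), $e_j(i)<n$ for all $i\in I$. But $e_j$ is injective and $I$ is infinite. ∎

**Lemma 3.3.** *$M$ is $\mathsf{KM}^{\neg\mathsf{GC}}$-realizable.*

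*Proof.* Pass to a forcing extension of $V$ with a sequence $0=j_0<j_1<\cdots$ cofinal in the ordinal $\omega_1$. For $j_n\le i<j_{n+1}$ set
$$e(i)=\max\{e_{j_{n+1}}(i),n\}.$$
Then $e:\omega_1\to\omega$ is finite-to-one, and each $e\restriction j$ differs finitely from $e_j$. By lemma 3.1, $G_e$ is generic over $N$. As before, $V_{\kappa_j}^{N[G_e]}=M^j$ for all $j<\omega_1$. By continuity, $M=V_{\kappa_{\omega_1}}^{N[G_e]}$.

Since $\kappa_{\omega_1}$ is good in $N[G_e]$, there is $\zeta$ such that $\mathcal P(M)\cap L_\zeta(M)$ is a $\mathsf{KM}^{\neg\mathsf{GC}}$-realization for $M$. The $L(M)$-hierarchy and satisfaction are absolute, so this realization is in $V$. ∎

**Remark 3.4.** The arguments in subsection 2.4 and lemma 3.2 go through in any forcing extension which preserves $\omega_1$. So, by Gaifman's theorem, a forcing makes one of these counterexamples $\mathsf{GBC}$-realizable exactly when it collapses $\omega_1$.

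## 4. Coda: how much must be assumed?

Both constructions use models of height of cofinality $\omega_1$ in which many regular cardinals really have cofinality $\omega$. In $L$, the first height of uncountable cofinality leaves no room for this.

**Lemma 4.1.** *Assume $V=L$, and let $\delta$ be least such that $L_\delta\models\mathsf{ZFC}$ and $\operatorname{cf}\delta>\omega$. Every transitive model of $\mathsf{ZFC}$ of height at most $\delta$ is $\mathsf{GBC}$-realizable.*

*Proof.* Smaller heights have countable cofinality, so Gaifman's theorem handles them.

We have $\delta>\omega_1$, because $L_{\omega_1}$ does not satisfy Powerset. By minimality, the elementary levels of $L_\delta$ form a sequence $\langle\kappa_i:i<\omega_1\rangle$, and all of them exceed $\omega_1$. Let $Z_j$ consist of the elements definable in $L_\delta$ from parameters in $\omega_1\cup\{\kappa_i:i<j\}$, and let $Z=\bigcup_{j<\omega_1}Z_j\prec L_\delta$. The collapse of $Z$ has height of cofinality $\omega_1$, so by minimality it is $L_\delta$.

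Each $Z_j$ can be computed inside $L_\delta$ from $L_{\kappa_j}$. So $Z$ contains $Z_j$ and a surjection $f:\omega_1\to Z_j$. Any countable subset of $Z$ is contained in some $Z_j$. It is then $f[s]$ for a countable $s\subseteq\omega_1$, and $s\in L_{\omega_1}\subseteq Z$. Thus $Z$ contains all its countable subsets, and so does $L_\delta$.

A transitive $M\models\mathsf{ZFC}$ of height $\delta$ includes $L_\delta$, so it contains all $\omega$-sequences of its ordinals. Any $\omega$-sequence from $M$ takes its values in some $M_\alpha$, which $M$ can well-order. So $M$ is closed under $\omega$-sequences, and corollary 1.4 applies. ∎

*Proof of theorem 0.5.* Let $H$ assert that some $\delta$ of uncountable cofinality has $L_\delta\models\mathsf{ZFC}$. Passing to $L$, we get a model of $\mathsf{ZFC}+V=L+H$. If some $L_\beta$ in this model satisfies $\mathsf{ZFC}+H$, replace the model by the least such. We may therefore assume there is none.

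Let $\delta$ be the least witness to $H$. No transitive model of $\mathsf{ZFC}$ has height $\beta>\delta$, since then $L_\beta$ would satisfy $\mathsf{ZFC}+H$. Now apply lemma 4.1. ∎

The consistency strength of a counterexample is at least that of $H$ and at most that of an inaccessible cardinal. Theorem 0.5 rules out an outright implication from $H$, but it does not rule out an equiconsistency.

**Question 4.2.** What is the exact consistency strength of the existence of a transitive model of $\mathsf{ZFC}$ which is not $\mathsf{GBC}$-realizable?

The construction in section 2 handles every theory, but needs height $\omega_1$. The one in section 3 needs only an inaccessible, but is tied to a particular forcing. One would like to have both advantages at once.

**Question 4.3.** Suppose $\kappa$ is inaccessible and $V_\kappa\models\neg\exists a\ V=\mathrm{OD}_a$. Must the theory of $V_\kappa$ have a transitive model which is not $\mathsf{GBC}$-realizable?

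## Bibliography

[Eas70] W. B. Easton. Powers of regular cardinals. *Annals of Mathematical Logic* 1 (1970), 139–178.

[Fel71] U. Felgner. Comparison of the axioms of local and universal choice. *Fundamenta Mathematicae* 71 (1971), 43–62.

[Gai75] H. Gaifman. Global and local choice functions. *Israel Journal of Mathematics* 22 (1975), 257–265.

[Gla23] E. Glazer. Global choice is not conservative over local choice for Zermelo set theory. arXiv:2312.11902.

[Jec03] T. Jech. *Set Theory*. Third millennium edition. Springer, 2003.

[Kei74] H. J. Keisler. Models with tree structures. In *Proceedings of the Tarski Symposium*. American Mathematical Society, 1974, 331–348.

[KM68] H. J. Keisler and M. Morley. Elementary extensions of models of set theory. *Israel Journal of Mathematics* 6 (1968), 49–65.

[KS84] M. Kaufmann and S. Shelah. A nonconservativity result on global choice. *Annals of Pure and Applied Logic* 27 (1984), 209–214.

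[Kun80] K. Kunen. *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.

[She78] S. Shelah. Models with second order properties II. Trees with no undefined branches. *Annals of Mathematical Logic* 14 (1978), 73–87.

[Wil18] K. J. Williams. *The Structure of Models of Second-order Set Theories*. PhD thesis, The City University of New York, 2018. arXiv:1804.09526.
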